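# Variance renormalisation in all subcritical dimensions – the case of gPAM and generalised KPZ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalised parabolic Anderson model (gPAM) in dimension $d\le 3$, driven by a Gaussian noise strictly rougher than the threshold of variance blow-up. After multiplicative and additive renormalisation, the solutions converge in law to the solution of an equation with a different nonlinearity and a new white noise. This was known for the scalar equation in $d=2$ driven by a derivative of white noise, and was open for $d=3$. Our theorem also covers systems, quadratic gradient terms, and space-time noise in one space dimension. The proof removes the highest frequencies of the noise by a change of variables, after which the spectral gap version of the BPHZ theorem applies.

## 1 Introduction

Regularity structures [H14, BHZ, CH, BCCH] solve a singular SPDE under two lower bounds on the regularity $\alpha$ of a Gaussian noise. Take the gPAM $\partial_tu=\Delta u+g(u)\zeta$, and let $\bar d$ be the scaling dimension of the variables on which $\zeta$ depends. Subcriticality requires $\alpha>\alpha_c=-2$. The first product in the Picard iteration has regularity $2\alpha+2$. Its variance is finite only if this exceeds $-\bar d/2$, that is, if $\alpha>\alpha_v=-1-\bar d/4$. The second bound is the stronger one exactly when $\bar d\le3$. These are also the dimensions in which white noise is subcritical.

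Hairer [H25] predicted that beyond $\alpha_v$, a noise with a suitable vanishing prefactor leads in law to an equation driven by a new white noise. He proved this for the KPZ equation and for SDEs with fractional noise; see Gerencsér and Toninelli [GT] for a related result on KPZ. Gerencsér and Hsu [GH] proved it for the scalar gPAM on $\mathbb T^2$ with noise $\varepsilon^{1/2}\partial_{x_1}\xi_\varepsilon$. They estimate Feynman graphs tree by tree, and note that more than 200 trees would occur in three dimensions. Dareiotis and Gerencsér [DG] treat the one-dimensional heat equation with a multiplicative noise that is white in time, using Itô calculus. They describe the three-dimensional version of [GH] as out of reach.

We prove the three-dimensional statement as part of a result for all $\bar d\le3$. The noise lives on a space $\mathbb V$, and there are two cases.

- **(I)** Spatial noise: $d\in\{1,2,3\}$, $\mathbb V=\mathbb R^d$, $\bar d=d$.
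- **(II)** Space-time noise: $d=1$, $\mathbb V=\mathbb R\times\mathbb R$, $\bar d=3$. Dilations, degrees of multi-indices and the norm $|(t,x)|=|t|^{1/2}+|x|$ are then parabolic, both for points and for frequencies.

We write $f_\lambda=\lambda^{-\bar d}f(\cdot/\lambda)$. The operator $\mathcal L=\partial_t-\Delta$ acts on functions on $\mathbb V$, with symbol $L(p)=|p|^2$ in case (I) and $L(p)=\mathrm ip_0+p_1^2$ in case (II). We use $\hat f(p)=\int e^{-\mathrm ip\cdot z}f(z)\,dz$, and $dp$ includes the factor $(2\pi)^{-\dim\mathbb V}$. Set
$$\beta=\alpha_v+2=1-\bar d/4,\qquad n_*=\lfloor2/\beta\rfloor .$$
Thus $n_*=2,4,8$ for $\bar d=1,2,3$.

**Assumption 1.1.** The vector fields $g_1,\dots,g_m$ on $\mathbb R^q$ are smooth, and so is the map $B$ from $\mathbb R^q$ to the symmetric bilinear maps $\mathbb R^q\times\mathbb R^q\to\mathbb R^q$. The initial condition $\psi$ is in $C^\theta(\mathbb T^d;\mathbb R^q)$ with $\theta>0$. The profile $\phi:\mathbb V\to\mathbb R^{m\times m}$ is smooth and has integral zero. The reflection $x\mapsto-x$ turns it into $\phi O$ for an orthogonal matrix $O$. For some $s>\beta$ and all multi-indices $a$,
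$$|\partial^a\phi(z)|\le C_a(1+|z|)^{-\bar d-s-|a|}.\tag{1.1}$$

Let $\xi$ be an $\mathbb R^m$-valued white noise on $\mathbb V/\mathbb Z^d$, and put $\zeta^\varepsilon=\varepsilon^{-\beta}\phi_\varepsilon*\xi$. For example, let $\rho$ be a mollifier that is even in $x$, and let $\xi_\varepsilon=\rho_\varepsilon*\xi$. Then $\phi=\partial_{x_1}\rho$ gives $\varepsilon^{\bar d/4}\partial_{x_1}\xi_\varepsilon$. In case (I), $\phi=(-\Delta)^{s/2}\rho$ gives $\varepsilon^{s-\beta}(-\Delta)^{s/2}\xi_\varepsilon$.

The counterterms are *elementary differentials*. These are the $g_i$ and, recursively, $D^lg_i(e_1,\dots,e_l)$ for $l\ge1$ and $D^{l-2}B(e_1,\dots,e_l)$ for $l\ge2$, where $e_1,\dots,e_l$ are elementary differentials. Let $\mathcal E_n$ be the finite set of those containing $n$ letters $g$, and let $\mathcal E=\mathcal E_2\cup\mathcal E_4\cup\dots\cup\mathcal E_{n_*}$.

BPHZ renormalisation refers to a fixed truncation $\bar K$ of the heat kernel as in [H14, Sec. 5], even in $x$ and supported in the ball of radius $r_0=10^{-3}$. We say that $u_\varepsilon\to u$ *in law up to blow-up* if every sequence $\varepsilon\to0$ admits a coupling with the following property. Almost surely, for each $T$ below the lifetime of $u$, the function $u_\varepsilon$ eventually exists on $[0,T]\times\mathbb T^d$ and converges to $u$ uniformly there. Repeated indices are summed, as are the spatial directions in $B(u)(\nabla u,\nabla u)$.

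**Theorem 1.2.** *Under Assumption 1.1 there are constants $(C_e^\varepsilon)_{e\in\mathcal E}$, independent of $g$, $B$ and $\psi$, such that the solutions of*
$$\partial_tu_\varepsilon=\Delta u_\varepsilon+B(u_\varepsilon)(\nabla u_\varepsilon,\nabla u_\varepsilon)+g_i(u_\varepsilon)\zeta_i^\varepsilon-\sum_{e\in\mathcal E}C_e^\varepsilon\,e(u_\varepsilon),\qquad u_\varepsilon(0)=\psi,\tag{1.2}$$
*converge in law up to blow-up to the BPHZ solution of*
$$\partial_tu=\Delta u+B(u)(\nabla u,\nabla u)+\big(Dg_i\,g_j+B(g_i,g_j)\big)(u)\,\eta_{ij},\qquad u(0)=\psi.\tag{1.3}$$
*Here the $\eta_{ij}$ are jointly Gaussian white noises on $\mathbb V/\mathbb Z^d$. With $M=\hat\phi\hat\phi^*$, the covariance of $\eta_{ij}$ and $\eta_{kl}$ is $Q_{ij,kl}\,\delta_0$, where*
$$Q_{ij,kl}=\int\Big(\frac{M_{ik}\overline{M_{jl}}}{|L|^2}+\frac{M_{il}\overline{M_{jk}}}{\bar L^2}\Big)(p)\,dp.\tag{1.4}$$

In particular, the renormalised scalar gPAM on $\mathbb T^3$ with noise $\varepsilon^{3/4}\partial_{x_1}\xi_\varepsilon$ converges to
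$$\partial_tu=\Delta u+c_\rho\,g'g(u)\,\eta,\qquad c_\rho^2=2\int p_1^4|p|^{-4}|\hat\rho(p)|^4\,dp>0,$$
where $\eta$ is a standard white noise.

**Remark 1.3.** If (1.3) does not blow up, the convergence holds in law in $C([0,T]\times\mathbb T^d)$ for every $T$. Non-explosion results are given in [CFW] for the gPAM in $d=2$, and in [ES, SS] for the full subcritical regime.

**Remark 1.4.** In case (I) with $d=2$, $q=m=1$, $B=0$ and $\phi=\partial_{x_1}\rho$, we recover the main theorem of [GH] for $g\in C_b^\infty$. Appendix A shows that their three counterterms suffice. They assume only $g\in C^5_b$, whereas we do not count derivatives. Case (II) with $g=B=1$ is the KPZ equation considered in [H25].

The noise $(-\Delta)^{s/2}\xi$ with $s<\beta$ is covered by the standard theory. We do not treat the endpoint $s=\beta$, where a logarithmic prefactor is expected.

**Remark 1.5.** The convergence holds jointly with $\xi$, and $\eta$ is independent of $\xi$ in the limit. This follows from Proposition 3.6.

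The proof uses the substitution $u=v+g_i(v)Y_i$, where $\mathcal LY$ is the part of the noise with frequencies above $\varepsilon^{\delta-1}$. The rest of the noise is slightly more regular than $\alpha_v$. Every product of critical variance then becomes an explicit function of $Y$ and can be treated as a noise. Two things remain to be shown. These noises must satisfy a spectral gap inequality, which we arrange by modifying them on an event of small probability. The counterterms of the $v$-equation must also come from counterterms that depend on $u$ alone.

The substitution is the first-order corrector of homogenisation. It is related to the Doss–Sussmann transformation and to the exponential transform in [HL]. High–low decompositions are a common tool for gPAM, see for instance [SZZ]. The idea of treating critical products as noises and using the spectral gap method of Hairer and Steele [HS] comes from [H25] and [GHS]. Those papers treat equations with additive noise and adapt the proof in [HS]. Our modification lets us use its statement.

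Section 2 contains the change of variables and the choice of counterterms, and derives Theorem 1.2 from a probabilistic statement, Theorem 2.4. That statement is proved in Section 3.

## 2 The deterministic step

By decreasing $s$ and $\theta$ we may assume $s<1$ and $\theta\le1/8$. Fix
$$0<\kappa<10^{-3},\qquad\delta=\kappa/20,\qquad0<\sigma<\bar\sigma<\delta(s-\beta)/3,\tag{2.1}$$
with $1,\kappa,\sigma,\bar\sigma$ rationally independent. Put
$$b=\beta-3\kappa,\qquad\alpha_0=-\bar d/2-2\kappa,\qquad r=\varepsilon^{1-\delta}.$$
We often use $\bar d/2=2-2\beta$. The parameter $\varepsilon$ is always small and is mostly dropped from the notation.

We assume that $g$ and $B$ have compact support. Neither our constants nor our coupling will depend on $g$ and $B$, so the general case follows by taking a sequence of cutoffs.

### 2.1 The change of variables

Let $\chi\in C_c^\infty(\mathbb V)$ be even in $x$, supported in the unit ball, and equal to $1$ near the origin. Let $G$ be the usual fundamental solution of $\mathcal L$ on $\mathbb V$. Then $\mathcal L(\chi G)=\delta_0-\omega$, where $\omega\in C_c^\infty$ is even in $x$ and has integral $1$. The kernel $G^r=r^2(\chi G)_r$ satisfies $\mathcal LG^r=\delta_0-\omega_r$.

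With $\phi_\varepsilon^\varrho=\phi_\varepsilon\,\chi(\cdot/\varrho)$, define
$$f^Y=\varepsilon^{-\beta}G^r*\phi_\varepsilon^r,\quad f^H=\mathcal Lf^Y,\quad f^L=\varepsilon^{-\beta}\phi_\varepsilon^{r_0}-f^H,\quad f^T=\varepsilon^{-\beta}(\phi_\varepsilon-\phi_\varepsilon^{r_0}).\tag{2.2}$$
Let $Y,\zeta^H,\zeta^L,\zeta^T$ be the convolutions of these kernels with $\xi$. Then $\mathcal LY=\zeta^H$, and $\zeta^\varepsilon=\zeta^H+\zeta^L+\zeta^T$ splits the noise into high frequencies, low frequencies and a smooth tail. Let $\mathfrak P$ be the family of quadratic fields
$$P_{ij}=\zeta_i^HY_j,\qquad\tilde P_{ij}=\nabla Y_i\cdot\nabla Y_j.$$

For $y\in\mathbb R^m$ set $\Phi(v,y)=v+g_i(v)y_i$ and $J=D_v\Phi$. For small $y$, the map $\Phi(\cdot,y)$ is a diffeomorphism. Define
$$F_i=J^{-1}g_i(\Phi),\qquad F_{P_{ij}}=J^{-1}\!\int_0^1\!Dg_i(\Phi(v,ty))\,g_j(v)\,dt,\qquad F_{\tilde P_{ij}}=J^{-1}B(\Phi)(g_i(v),g_j(v)),$$
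$$\mathcal Q=J^{-1}\sum_{c=1}^d\Big[B(\Phi)\big(J\partial_cv,\,J\partial_cv+2g_i(v)\partial_cy_i\big)+y_iD^2g_i(v)(\partial_cv,\partial_cv)+2\,\partial_cy_i\,Dg_i(v)\partial_cv\Big].$$
Only small $y$ will matter, and we extend these functions smoothly to all $y$. Note that $\mathcal Q$ has no term quadratic in $\nabla y$.

**Lemma 2.1.** *Let $\mathcal C=\sum_eC_e^\varepsilon e$ and suppose that $|Y|$ is small. Then $u=\Phi(v,Y)$ satisfies the differential equation in (1.2) if and only if, with $y=Y$,*
$$\mathcal Lv=\mathcal Q+F_i\,(\zeta_i^L+\zeta_i^T)+\sum_{P\in\mathfrak P}F_P\,P-J^{-1}\mathcal C(\Phi).\tag{2.3}$$

*Proof.* The chain rule gives $\partial_cu=J\partial_cv+g_i(v)\partial_cY_i$ and
$$\mathcal Lu=J\mathcal Lv+g_i(v)\zeta_i^H-Y_iD^2g_i(v)(\partial_cv,\partial_cv)-2\,\partial_cY_i\,Dg_i(v)\partial_cv.$$
Insert these into (1.2) and use $g_i(u)-g_i(v)=JF_{P_{ij}}Y_j$. ∎

### 2.2 Regularity structure setup

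We regard $(v,y)$ as the solution of a system and use the reduced regularity structure of [BHZ], truncated below homogeneity $2$. The kernel is $K=\bar K$ in case (II). In case (I) it is $K=\int\bar K(t,\cdot)\,dt$, and models on $\mathbb R^d$ are viewed as time-independent space-time models, as in [GH].

The noise symbols have homogeneities
$$|\Xi_i^H|=\beta-2-\sigma,\qquad|\Xi_i^L|=\beta-2+\bar\sigma,\qquad|\Xi_P|=|\Xi_k|=\alpha_0.\tag{2.4}$$
Here $P\in\mathfrak P$, and $k\in\mathbb N^m$ satisfies $1\le|k|\le n_*-2$. The symbol $\Xi_k$ will represent a multiple of the centred monomial $Y^k$. We call $\Xi^H_i$, $\Xi^L_i$, and the $\Xi_k$ with $|k|$ odd, the *odd* noises.

Each component of $(v,y)$ has its own type of integration edge. A tree for $y$ is $\Xi_i^H$ times a monomial. A vertex for $v$ may carry a monomial and any number of undifferentiated outgoing edges. In addition it may carry one of the following:

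- one noise other than $\Xi^H$;
- at most two edges with one spatial derivative each, of which at most one is of type $y$.

As usual, $\mathcal I$ annihilates polynomials. This rule is normal. It is subcritical, as one sees by assigning regularity $\beta/2$ to $v$ and $y$.

Give each noise the weight $w(\Xi)=|\Xi|+2\ge\beta-\sigma$, and put
$$j(\tau)=2\,\#\{\text{vertices without noise}\}-\#\{\text{differentiated edges}\}+\text{total polynomial degree}.$$
This is a sum of nonnegative contributions of the vertices. Counting edges gives
$$|\tau|=\sum_{\text{noises }\Xi\text{ in }\tau}w(\Xi)-2+j(\tau).\tag{2.5}$$
By rational independence, only polynomials have integer homogeneity.

**Lemma 2.2.** *The rule is complete. Every tree other than a single noise symbol has $|\tau|>-\bar d/2$. A tree with $|\tau|<2$ has at most $34$ vertices.*

*Proof.* Consider a subtree of negative homogeneity. By (2.5) it has $j\le1$, so each of its vertices without noise has a differentiated edge within the subtree. Such a vertex cannot carry a noise in the ambient tree. Contraction therefore produces a vertex without noise, with at most one derivative in total on its outgoing edges. The rule allows this vertex, so it is complete.

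Now let $\tau$ have $n\ge1$ noises and $n'$ other vertices. It has $n+n'-1$ integration edges, so $n'\le n+j(\tau)-1$. If $|\tau|<2$, then $n\le16$ and $j(\tau)\le3$, which gives the last claim.

If $j(\tau)\ge1$ or $n\ge3$, then (2.5) gives $|\tau|>2\beta-2$, since $1/4\le\beta\le3/4$. Otherwise $\tau$ is a single noise, or $\Xi\,\mathcal I(\Xi')$, or $\partial\mathcal I(\Xi)\,\partial\mathcal I(\Xi')$. In the last two trees the rule allows at most one noise $\Xi^H$. Hence $|\tau|\ge2\beta-2+\bar\sigma-\sigma>-\bar d/2$. ∎

Given smooth functions $F_k(v)$ and $R(z,v)$, consider the fixed point problem for modelled distributions associated with
$$\mathcal Ly_i=\Xi_i^H,\qquad\mathcal Lv=\mathcal Q+F_i\,\Xi_i^L+\sum_PF_P\,\Xi_P+\sum_kF_k\,\Xi_k+R(z,v).\tag{2.6}$$
We solve it in $\mathcal D^{\gamma,\theta}$ with $\gamma=2-\beta+\kappa$. The right-hand side then has order at least $\kappa-\sigma$, and its singularity exponent at $t=0$ exceeds $-2$. We truncate it at order $\kappa/2$. The last term becomes $R(z,v(z))\mathbf 1$ and is controlled by
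$$\|R\|_T=\max_{l\le3}\,\sup_v\|D_v^lR(\cdot,v)\|_{C^{1/8}([0,T]\times\mathbb T^d)}.$$
We use the following standard facts, from [H14, Thm. 7.8, Cor. 7.12] and [BCCH].

**Theorem 2.3.**

*(i) For an admissible periodic model and initial data in $C^\theta$, problem (2.6) has a unique maximal solution. Its lifetime is finite only if the $C^\theta$ norm of its reconstruction blows up. If it exists on $[0,T]$, so do the solutions for nearby data. The reconstruction in $C([0,T]\times\mathbb T^d)$ is continuous in the model, in the initial data, in $F_k\in C_b^\infty$, and in $R$ for the norm $\|\cdot\|_T$.*

*(ii) For the BPHZ model of smooth noises, with character $\ell$, the reconstruction solves $\mathcal Ly=\xi^H$ and*
$$\mathcal Lv=\mathcal Q+F_i\,\xi_i^L+\sum_PF_P\,\xi_P+\sum_kF_k\,\xi_k+R+\Lambda,\qquad\Lambda=\sum_{|\tau|<0}\frac{\ell(\tau)}{S(\tau)}\Upsilon[\tau].\tag{2.7}$$
*Here $\tau$ runs over trees for $v$, $S(\tau)$ is the symmetry factor, and $\Upsilon[\tau]$ is the coefficient associated with $\tau$ in [BCCH].*

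Continuity in $F_k$ and $R$ is part of the contraction argument, because the fixed point map is affine in them. For (ii), the dependence of $R$ on $z$ is reduced to the autonomous case by adjoining $t$, $\cos2\pi x_c$ and $\sin2\pi x_c$ as unknowns. A vertex carrying $R$, or belonging to one of these unknowns, contributes $2$ to $j(\tau)$. Hence $\Lambda$ does not depend on $R$.

If $j(\tau)=0$, then $\Upsilon[\tau]$ is computed as follows. Take the nonlinearity at the root, which is $\mathcal Q$ if the root has no noise and a unit vector for $\Xi^H_i$. Differentiate it once for each outgoing edge, in the corresponding component of $v$, $y$, $\nabla v$ or $\nabla y$. Then multiply by $\Upsilon$ of the branches. Both gradient arguments of each $\mathcal Q$ are used up, so the result depends only on $(v,y)$.

We can now state the probabilistic input.

**Theorem 2.4.** *There are smooth, stationary, centred periodic noises $\boldsymbol\xi^\varepsilon=(\xi^H,\xi^L,\xi_P,\xi_k)$, deterministic constants $c_P,\mu_k$, and events $\Omega_\varepsilon$ with $\mathbb P(\Omega_\varepsilon)\to1$, such that the following hold.*

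*(a) One has $\xi^H=\zeta^H$ and $\xi^L=\zeta^L$. On $\Omega_\varepsilon$, for $|z|\le1/\varepsilon$ and $|a|\le2$,*
$$\xi_P=P-c_P,\qquad\xi_k=\varepsilon^{\alpha_0-|k|b}(Y^k-\mu_k),\qquad|\partial^aY|\le\varepsilon^{b-|a|}.\tag{2.8}$$

*(b) One has $|c_P|\lesssim\varepsilon^{2b-2}$ and $|\mu_k|\lesssim\varepsilon^{|k|b}$, with $\mu_k=0$ for odd $|k|$. Moreover $\zeta^T\to0$ in probability in $C^\infty_{\mathrm{loc}}$.*

*(c) The BPHZ character satisfies $|\ell(\tau)|\lesssim\varepsilon^{|\tau|}$. It vanishes if $j(\tau)=1$, and also if $\tau$ has an odd number of odd noises.*

*(d) Let $\boldsymbol\xi^0$ assign $\eta_{ij}$ to $P_{ij}$, assign $\frac12(\eta_{ij}+\eta_{ji})$ to $\tilde P_{ij}$, and vanish on the other symbols. The BPHZ models of $\omega_{\bar\varepsilon}*\boldsymbol\xi^0$ converge in probability to a model $Z^0$ as $\bar\varepsilon\to0$. The BPHZ models $Z^\varepsilon$ of $\boldsymbol\xi^\varepsilon$ converge to $Z^0$ in law.*

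### 2.3 Matching the counterterms

We now choose $\mathcal C$, $F_k$ and $R$ so that (2.3) and (2.7) coincide.

For a function $F(v,y)$ built from $g$ and $B$, write $F^{(k)}(v)=\partial_y^kF(v,0)/k!$. Say that $F$ has *order* $n$ if each $F^{(k)}$ is a linear combination of $\mathcal E_{n+|k|}$, with coefficients independent of $g$ and $B$. Taylor expansion, together with $J^{-1}=\sum_l(-y_iDg_i)^l$, shows the following.

- $F_i$ has order $1$, and $F_P$ has order $2$.
- If $e\in\mathcal E_n$, then $e$ and $J^{-1}e(\Phi)$ have order $n$.
- By the Leibniz rule, the order of $D_v^l\partial_y^kF(G_1,\dots,G_l)$ is $|k|$ plus the sum of the orders of $F,G_1,\dots,G_l$.

The last rule also applies to $\mathcal Q$, counted as having order $0$, once both gradient arguments are filled. A unit vector inserted for $\partial_cy$ then counts as order $1$.

We write $F=O_n(\varepsilon^a)$ if $F$ is a linear combination of finitely many fixed functions of order $n$, with deterministic coefficients that are $O(\varepsilon^a)$ and independent of $g$ and $B$.

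**Lemma 2.5.** *Suppose that $F_k=\sum_nF_{k,n}$, summed over $3\le n\le n_*$ with $n\equiv|k|\pmod 2$, and that*
$$F_{k,n}=O_n(\varepsilon^{nb-\alpha_0-2}).\tag{2.9}$$
*Then $\Lambda$ is a finite sum, over even $n\ge2$, of functions $\Lambda_n(v,y)=O_n(\varepsilon^{nb-2})$. The function $\Lambda_n$ involves only those $F_{k,n'}$ with $n'\le n$.*

*Proof.* Negative trees have $j\le1$, so by Theorem 2.4(c) only trees with $j(\tau)=0$ contribute. Expand every $F_k$ in $\Upsilon[\tau]$. In each resulting term, every occurrence of a noise $\Xi$ has an order $n_\Xi$. It is $1$ for $\Xi^H$ and $\Xi^L$, it is $2$ for $\Xi_P$, and for $\Xi_k$ it is the index of the chosen summand.

The term has order $n=\sum n_\Xi$. Since $n_\Xi$ is odd exactly for odd noises, $n$ is even whenever $\ell(\tau)\ne0$.

The nonlinearity attached to $\Xi$ has coefficients $O(\varepsilon^{n_\Xi b-w(\Xi)})$. For $\Xi_k$ this is (2.9). For the other noises the nonlinearity is fixed and the exponent is negative. By (2.5), the term multiplied by $\ell(\tau)$ therefore has size at most a constant times
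$$\varepsilon^{|\tau|+nb-\sum w(\Xi)}=\varepsilon^{nb-2}.\qquad∎$$

**Proposition 2.6.** *There are constants $C_e^\varepsilon$ independent of $g,B,\psi$, deterministic functions $F_k\to0$ in $C_b^\infty$, and smooth random functions $R$ with the following properties on $\Omega_\varepsilon$. For $y=Y$ and $|z|\le1/\varepsilon$, equations (2.3) and (2.7) coincide. For each fixed $T$,*
$$\|R\|_T\lesssim\varepsilon^{1/16}+\|\zeta^T\|_{C^{1/8}([0,T]\times\mathbb T^d)}.$$

*Proof.* We construct functions $W_n=O_n(\varepsilon^{nb-2})$ recursively, with $W_n=0$ if $n$ is odd or $n<2$. Let $n\le n_*$ be even, and suppose that $W_{n'}$ is known for $n'<n$. For $k\neq0$ and $n'\le n$, put
$$F_{k,n'}=\varepsilon^{|k|b-\alpha_0}\,W^{(k)}_{n'-|k|}.$$
These satisfy (2.9) and determine $\Lambda_n$. Set
$$\bar W_n=\mathbf 1_{n=2}\sum_Pc_PF_P-\Lambda_n,\qquad\mathcal C_n=\bar W_n^{(0)}+\sum_{k\ne0}\mu_kW^{(k)}_{n-|k|},\qquad W_n=\bar W_n-J^{-1}\mathcal C_n(\Phi).\tag{2.10}$$
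By Lemma 2.5 and Theorem 2.4(b), all three are $O_n(\varepsilon^{nb-2})$, and $\mathcal C_n$ is a linear combination of $\mathcal E_n$. This completes the recursion. With $\mu_0=1$, the choice of $\mathcal C_n$ gives
$$\sum_k\mu_kW^{(k)}_{n-|k|}=0\qquad\text{for all }n\le n_*.\tag{2.11}$$
For odd $n$, every summand vanishes.

Let $\mathcal C=\sum_n\mathcal C_n$, which defines the $C_e^\varepsilon$. Since $3b-\alpha_0-2=\beta-7\kappa>0$, we have $F_k\to0$. Put $W_n=-\Lambda_n$ for $n>n_*$, so that
$$W:=\sum_nW_n=\sum_Pc_PF_P-\Lambda-J^{-1}\mathcal C(\Phi).$$
By (2.8) and (2.11), on $\Omega_\varepsilon$ we have $\sum_kF_k\xi_k=\sum_{n+|k|\le n_*}W_n^{(k)}Y^k$, where the second sum includes $k=0$. Thus (2.3) and (2.7) coincide if
$$R(z,v)=E(v,Y(z))+F_i(v,Y(z))\,\zeta_i^T(z),\qquad E(v,y)=W(v,y)-\sum_{n+|k|\le n_*}W_n^{(k)}(v)\,y^k.$$

For $|y|\le\varepsilon^b$, Taylor's theorem gives $|D_v^lE|\lesssim\varepsilon^{(n_*+1)b-2}$ and $|D_v^l\partial_yE|\lesssim\varepsilon^{n_*b-2}$. By (2.8), $\|Y\|_{C^{1/8}}\lesssim\varepsilon^{b-1/8}$. The first term of $R$ therefore has norm $O(\varepsilon^{(n_*+1)b-2-1/8})$. Since $(n_*+1)\beta\ge9/4$, this exponent is at least $1/8-27\kappa>1/16$. The bound on the second term is immediate. ∎

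**Remark 2.7.** Subtracting a fixed linear combination $\mathcal B_n$ of $\mathcal E_n$ from $\mathcal C_n$ in (2.10) makes $R$ converge to $\sum_n\mathcal B_n$. Solutions of (1.3) with other finite renormalisation constants in front of the elements of $\mathcal E$ are therefore obtained in the same way.

### 2.4 Proof of Theorem 1.2

First consider (2.6) with the model $Z^0$, with $F_k=R=0$, and with initial data $(\psi,0)$. Approximate $Z^0$ by the BPHZ model of $\omega_{\bar\varepsilon}*\boldsymbol\xi^0$. For this model $y=0$, and $\ell(\tau)=0$ unless all noises of $\tau$ are of the form $\Xi_P$. At $y=0$ we have
$$\mathcal Q=B(v)(\nabla v,\nabla v),\qquad\sum_PF_P\,\xi^0_P=\big(Dg_i\,g_j+B(g_i,g_j)\big)(v)\,\eta_{ij}.$$
Each BPHZ counterterm is multilinear in the nonlinearities and in the noises. Hence (2.7) is the mollified, BPHZ renormalised version of (1.3). Let $\bar\varepsilon\to0$ and apply Theorem 2.3(i). The solution for $Z^0$ has reconstruction $(u,0)$, and by the blow-up criterion it has the same lifetime as $u$.

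Now fix a sequence $\varepsilon\to0$. By Theorem 2.4, $(Z^\varepsilon,\zeta^T,\mathbf 1_{\Omega_\varepsilon})\to(Z^0,0,1)$ in law. By Skorokhod's theorem, we can choose copies of the underlying white noises for which this convergence is almost sure. In particular, $\Omega_\varepsilon$ eventually occurs.

Take $F_k$ and $R$ from Proposition 2.6. Take the initial data $(v_0,Y(0,\cdot))$, where $\Phi(v_0,Y(0,\cdot))=\psi$. We can write $v_0=\psi+Y_i\,h_i(\psi,Y)$ at time $0$, with smooth functions $h_i$. Since $Y\to0$ in $C^{1/8}$, these initial data tend to $(\psi,0)$ in $C^\theta$.

Let $T$ be below the lifetime of $u$. By Theorem 2.3(i), the reconstructed solution $(v,y)$ for $Z^\varepsilon$ eventually exists on $[0,T]$, and $v\to u$ uniformly. By Theorem 2.3(ii), $y=Y$ and $v$ solves (2.7), which is (2.3). Lemma 2.1 then gives $u_\varepsilon=\Phi(v,Y)$. Since $Y\to0$ uniformly, $u_\varepsilon\to u$ uniformly on $[0,T]\times\mathbb T^d$. ∎

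## 3 The probabilistic step

We prove Theorem 2.4. Apart from $\zeta^T$, the value at $z$ of each noise constructed below depends only on $\xi$ within distance $r_0$ of $z$. Its local law is thus unchanged if $\xi$ is replaced by a white noise on all of $\mathbb V$. We work on $\mathbb V$ unless the torus is mentioned.

Throughout, $N$ is an arbitrary exponent, $\langle p\rangle=1+|p|$, and $\|f\|_{H^a}=\|\langle p\rangle^a\hat f\|_{L^2}$.

### 3.1 The Gaussian fields

**Lemma 3.1.** *On the torus, $\zeta^T\to0$ in probability in $C^\infty_{\mathrm{loc}}$. Moreover,*
$$|\hat f^Y(p)|\lesssim\varepsilon^{s-\beta}(|p|+1/r)^{s-2}(1+\varepsilon|p|)^{-N},\tag{3.1}$$
$$|\hat f^H(p)|\lesssim\varepsilon^{\sigma/2}\langle p\rangle^{\beta+\sigma/2}(1+\varepsilon|p|)^{-N},\qquad|\hat f^L(p)|\lesssim\varepsilon^{\bar\sigma}\langle p\rangle^{\beta-2\bar\sigma}(1+r|p|)^{-N}.\tag{3.2}$$

*Proof.* By (1.1), $|\partial^a\phi_\varepsilon(z)|\lesssim\varepsilon^s(\varepsilon+|z|)^{-\bar d-s-|a|}$. Every derivative of the periodisation of $f^T$ therefore has $L^2$ norm $O(\varepsilon^{s-\beta})$. This gives the first claim.

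For $\varrho\in\{r,r_0\}$, the same bound gives $\|\partial^a(\phi_\varepsilon-\phi_\varepsilon^\varrho)\|_{L^1}\lesssim\varepsilon^s\varrho^{-s-|a|}$. Also $|\hat\phi(p)|\lesssim|p|^s\langle p\rangle^{-N}$, because $\int\phi=0$ and $s<1$. Consequently
$$|\hat\phi_\varepsilon-\hat\phi_\varepsilon^\varrho|\lesssim(\varepsilon/\varrho)^s(1+\varrho|p|)^{-N},\qquad|\hat\phi_\varepsilon^\varrho|\lesssim\varepsilon^s(|p|+1/\varrho)^s(1+\varepsilon|p|)^{-N}.$$
Since $|\hat G^r|\lesssim\min(r^2,|p|^{-2})$, we get (3.1). It follows that $|\hat f^H|\lesssim\varepsilon^{s-\beta}|p|^s(1+\varepsilon|p|)^{-N}$, which implies the first bound in (3.2).

Next, $|\hat f^L|\lesssim\varepsilon^{s-\beta}\langle p\rangle^s(1+r|p|)^{-N}$. For $|p|\le1/r$ this follows from (2.2). For $|p|>1/r$ it follows from the identity
$$\varepsilon^\beta f^L=\phi_\varepsilon^{r_0}-\phi_\varepsilon^r+\omega_r*\phi_\varepsilon^r.$$
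To finish, use $\langle p\rangle\le r^{-1}(1+r|p|)$ and $\varepsilon^{s-\beta}r^{-(s-\beta)-2\bar\sigma}\le\varepsilon^{\bar\sigma}$, which holds by (2.1). ∎

Call the components of $Y$, $\nabla Y$ and $\zeta^H$ *basic fields*, of level $l=0,1,2$ respectively. If $A=f^A*\xi$ has level $l$, then (3.1) gives
$$\|\hat f^A\|_\infty\lesssim\varepsilon^{\beta-l-2\delta+\bar d/2},\qquad\|A(z)\|_{L^2(\Omega)}\lesssim\varepsilon^{\beta-l-2\delta}.\tag{3.3}$$
The same holds for $\partial^aY$ with $l=|a|$. From (3.2) we get
$$\|\zeta^H(z)\|_{L^2(\Omega)}\lesssim\varepsilon^{\beta-2},\qquad\|\zeta^L(z)\|_{L^2(\Omega)}\lesssim\varepsilon^{\beta-2+3\bar\sigma}.\tag{3.4}$$

### 3.2 The new white noise

Each $P\in\mathfrak P$ is a finite sum of products $A_1A_2$ of basic fields whose levels add up to $2$. For a test function $\varphi$, the variable $\int\varphi\,(P-\mathbb EP)$ is a double Wiener integral $I_2(\mathsf A_\varphi)$. The symmetric Hilbert–Schmidt operator $\mathsf A_\varphi$ has as its quadratic form the corresponding sum of the terms $\int\varphi\,(f^{A_1}*h)(f^{A_2}*h)$. By (3.3),
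$$\|\mathsf A_\varphi\|_{\mathrm{op}}\lesssim\varepsilon^{\bar d/2-4\delta}\|\varphi\|_\infty.\tag{3.5}$$
This also holds on the torus.

**Lemma 3.2.** *One has*
$$\|\mathsf A_\varphi\|_{\mathrm{HS}}^2\lesssim\int|\hat\varphi(p)|^2(1+r|p|)^4\,dp.\tag{3.6}$$
*Both on $\mathbb V$ and on the torus, $(\xi,(P-\mathbb EP)_{P})$ converges in law to $(\xi,(\xi^0_P)_P)$, with $\eta$ independent of $\xi$.*

*Proof.* Consider two such products $A_1A_2$ and $A_3A_4$, and put $M^{ab}=\hat f^{A_a}(\hat f^{A_b})^*$. By Wick's formula, their covariance function has Fourier transform
$$\Sigma_\varepsilon(p)=\int\Big(M^{13}(p')\overline{M^{24}(p'-p)}+M^{14}(p')\overline{M^{23}(p'-p)}\Big)dp'.$$
The ratio of $|p'-p|+1/r$ to $|p'|+1/r$ lies between $(1+r|p|)^{-1}$ and $1+r|p|$. By (3.1), the integrand is therefore bounded by a constant times
$$(1+r|p|)^4\,\varepsilon^{4(s-\beta)}|p'|^{4s-4}(1+\varepsilon|p'|)^{-N}.$$
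We have $4s-4+\bar d=4(s-\beta)>0$. After dilating $p'$ by $1/\varepsilon$, the bound becomes $(1+r|p|)^4$ times a fixed integrable function. This proves (3.6).

For fixed $p$ and $p'\ne0$, we have $\varepsilon^{\beta-2}\hat f^Y(p'/\varepsilon-p)\to\hat\phi(p')/L(p')$, because $r/\varepsilon\to\infty$. By dominated convergence, $\Sigma_\varepsilon(p)\to Q_{ij,kl}$ for the pair $P_{ij},P_{kl}$. So the covariances converge to those of $\eta$. On the torus, the covariance function is the periodisation of the one on $\mathbb V$, since the range of dependence is $O(r)$. The same conclusion follows there.

Any linear combination of the tested fields $P_{ij}-\mathbb EP_{ij}$ and $\xi$ has the form $I_2(\mathsf A)+\xi(h)$. Let $a_n$ be the eigenvalues of $\mathsf A$, and let $h_n$ be the coordinates of $h$ in its eigenbasis. The logarithm of the characteristic function is
$$\sum_n\Big(-\mathrm ita_n-\tfrac12\log(1-2\mathrm ita_n)-\frac{t^2h_n^2}{2(1-2\mathrm ita_n)}\Big).$$
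By (3.5), $\max_n|a_n|\to0$, so this equals $-\frac{t^2}2\big(\operatorname{Var}I_2(\mathsf A)+\|h\|^2\big)+o(1)$. This proves the convergence for the $P_{ij}$. For the remaining fields, use
$$\tilde P_{ij}=\tfrac12(P_{ij}+P_{ji})-\tfrac12\mathcal L(Y_iY_j).$$
The last term is centred and tends to $0$ as a distribution, by (3.3). ∎

### 3.3 Lipschitz versions of the noises

The fields $P$ and $Y^k$ are in general not Lipschitz functions of $\xi$. A pointwise truncation makes them Lipschitz, at the cost of a small power of $\varepsilon$. This loss is harmless for $Y^k$ and for the high frequencies of $P$. The low frequencies of $P$ need a different truncation.

Let $\Theta:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Psi(x)=x\Theta(x)$. For a basic field $A$ of level $l$, set
$$M_A=\varepsilon^{\beta-l-3\delta},\qquad A^\flat=M_A\Psi(A/M_A).$$
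Let $P^\flat$ be obtained from $P$ by replacing each factor $A$ with $A^\flat$.

Let $\lambda=\varepsilon^{1/2}$, and write $\mathsf A_z=\mathsf A_\varphi$ for $\varphi=\lambda^{\bar d/2}\omega_\lambda(z-\cdot)$. The kernel of $\mathsf A_z$ is supported within distance $3\lambda$ of $z$ in both variables. By (3.5) and (3.6),
$$\|\mathsf A_z\|_{\mathrm{HS}}\lesssim1,\qquad\|\mathsf A_z\|_{\mathrm{op}}\lesssim\varepsilon^{\bar d/4-4\delta}\le\varepsilon^{1/5}.\tag{3.7}$$
Introduce the smooth stationary fields
$$N_P(z)=I_2(\mathsf A_z)=\lambda^{\bar d/2}\big(\omega_\lambda*P(z)-\mathbb EP\big),\qquad E_P(z)=I_2(\mathsf A_z^2)=\|\mathsf A_z\xi\|^2-\|\mathsf A_z\|^2_{\mathrm{HS}},$$
$$P^\sharp=(P^\flat-\omega_\lambda*P^\flat)+\lambda^{-\bar d/2}\varepsilon^{-\delta}\,\Psi(\varepsilon^\delta N_P)\,\Theta(E_P).\tag{3.8}$$
We define $\boldsymbol\xi^\varepsilon$ by $\xi^H=\zeta^H$, $\xi^L=\zeta^L$ and
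$$\xi_P=P^\sharp-\mathbb EP^\sharp,\qquad\xi_k=\varepsilon^{\alpha_0-|k|b}\big((Y^\flat)^k-\mu_k\big).$$
The constants are $\mu_k=\mathbb E(Y^\flat)^k$ and $c_P=\mathbb EP+\mathbb EP^\sharp$. We write $\xi_{\mathfrak l}$ for a generic component of $\boldsymbol\xi^\varepsilon$ and $\Xi_{\mathfrak l}$ for its symbol.

Let $\Omega_\varepsilon$ be the event that the following fields are all bounded by $1$ on $\{|z|\le2/\varepsilon\}$:
$$\varepsilon^{|a|+3\delta-\beta}\partial^aY\ \ (|a|\le2),\qquad\varepsilon^{-|\Xi^H|}\zeta^H,\qquad\varepsilon^{-|\Xi^L|}\zeta^L,\qquad\varepsilon^\delta N_P,\qquad E_P.$$

**Lemma 3.3.** *Both on $\mathbb V$ and on the torus, $\mathbb P(\Omega_\varepsilon^c)$ and $\mathbb EP^\sharp$ are $O(\varepsilon^N)$. Parts (a) and (b) of Theorem 2.4 hold. On $\Omega_\varepsilon$, every noise satisfies $|\xi_{\mathfrak l}(z)|\lesssim\varepsilon^{|\Xi_{\mathfrak l}|}$ for $|z|\le1/\varepsilon$.*

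*Proof.* Each listed field lies in the first or second Wiener chaos. Its pointwise $L^2(\Omega)$ norm is $O(\varepsilon^\sigma)$, by (3.3), (3.4), (3.7) and $\|\mathsf A_z^2\|_{\mathrm{HS}}\le\|\mathsf A_z\|_{\mathrm{op}}\|\mathsf A_z\|_{\mathrm{HS}}$. Its first partial derivatives have norm $O(\varepsilon^{-C})$ for a fixed $C$.

On unit cubes we have $\|f\|_\infty\lesssim\|f\|_{L^p}^{1-\vartheta}\|f\|_{W^{1,p}}^{\vartheta}$ with $\vartheta=\dim\mathbb V/p$. For large $p$, hypercontractivity thus bounds the $L^p(\Omega)$ norm of the supremum over a cube by $O(\varepsilon^{\sigma/2})$. A union bound over polynomially many cubes gives $\mathbb P(\Omega_\varepsilon^c)=O(\varepsilon^N)$.

On $\Omega_\varepsilon$ no truncation is active, so $Y^\flat=Y$ and $P^\sharp=P-\mathbb EP$ for $|z|\le1/\varepsilon$. Both $P^\sharp$ and $P$ have $L^2(\Omega)$ norm $O(\varepsilon^{-2})$, so Cauchy–Schwarz gives $\mathbb EP^\sharp=O(\varepsilon^N)$.

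The other claims follow from $|A^\flat|\le2M_A$, the oddness of $\Psi$, the inequality $b<\beta-3\delta$, (3.3) and Lemma 3.1. ∎

Let $D_h$ denote the derivative with respect to $\xi$ in the direction $h\in L^2(\mathbb V;\mathbb R^m)$.

**Lemma 3.4.** *For $\|h\|_{L^2}\le1$, the following bounds hold with deterministic constants:*
$$\|D_h\xi^H\|_{H^{-\beta-\sigma/2}}\lesssim\varepsilon^{\sigma/2},\quad\|D_h\xi^L\|_{H^{-\beta+2\bar\sigma}}\lesssim\varepsilon^{\bar\sigma},\quad\|D_h\xi_k\|_{L^2}\lesssim\varepsilon^{\kappa/2},\quad\|D_h\xi_P\|_{H^{-\kappa}}\lesssim1.$$

*Proof.* The first two bounds follow from (3.2). By (3.3), $\|D_hA^\flat\|_{L^2}\lesssim M_A\varepsilon^{\bar d/2}$. Together with $|A^\flat|\le2M_A$, the Leibniz rule gives
$$\|D_h\xi_k\|_{L^2}\lesssim\varepsilon^{-2\kappa+3|k|(\kappa-\delta)}\le\varepsilon^{\kappa/2},\qquad\|D_hP^\flat\|_{L^2}\lesssim\varepsilon^{-6\delta}.$$
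We have $|1-\hat\omega_\lambda(p)|\lesssim(\lambda|p|)^\kappa$. The derivative of the first term of (3.8) therefore has $H^{-\kappa}$ norm $O(\lambda^\kappa\varepsilon^{-6\delta})$. This is bounded, since $6\delta<\kappa/2$.

For the second term, the gradient of $\varepsilon^{-\delta}\Psi(\varepsilon^\delta N_P(z))\Theta(E_P(z))$ with respect to $\xi$ is
$$2\,\Psi'(\varepsilon^\delta N_P)\,\Theta(E_P)\,\mathsf A_z\xi+2\varepsilon^{-\delta}\,\Psi(\varepsilon^\delta N_P)\,\Theta'(E_P)\,\mathsf A_z^2\xi.$$
It vanishes unless $|E_P(z)|\le2$. In that case (3.7) gives $\|\mathsf A_z\xi\|\lesssim1$ and $\|\mathsf A_z^2\xi\|\lesssim\varepsilon^{1/5}$. So the gradient has bounded $L^2$ norm, and it is supported within distance $3\lambda$ of $z$.

The square of $D_h$ of the second term of (3.8), evaluated at $z$, is therefore at most
$$C\lambda^{-\bar d}\int_{|z'-z|\le3\lambda}|h(z')|^2\,dz'.$$
Its integral over $z$ is bounded. ∎

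By the Gaussian Poincaré inequality and Lemma 3.4, the fields $\xi^H$, $\xi^L$ and $\xi_k$ tend to $0$. With Lemmas 3.2 and 3.3, this gives
$$(\xi,\boldsymbol\xi^\varepsilon)\to(\xi,\boldsymbol\xi^0)\quad\text{in law, both on }\mathbb V\text{ and on the torus.}\tag{3.9}$$

### 3.4 The BPHZ models

Fix exponents $s_{\mathfrak l}>|\Xi_{\mathfrak l}|+\bar d/2$. A family $\boldsymbol\xi$ of random distributions on $\mathbb V$ satisfies the *spectral gap inequality* if, for all cylindrical functionals $F$,
$$\operatorname{Var}F(\boldsymbol\xi)\le C\,\mathbb E\sum_{\mathfrak l}\Big\|\frac{\delta F}{\delta\xi_{\mathfrak l}}\Big\|^2_{H^{-s_{\mathfrak l}}}.\tag{3.10}$$
We use the main results of [HS, Sec. 2.3]; see also [BH, Thms. 3 and 4].

**Theorem 3.5 ([HS]).** *Consider the reduced regularity structure of a normal, subcritical, complete rule. Assume that every tree other than a single noise has homogeneity greater than $-\bar d/2$.*

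*If $\boldsymbol\xi$ is stationary, centred and satisfies (3.10), then the BPHZ models of its mollifications converge in probability to a model $Z(\boldsymbol\xi)$. If such noises $\boldsymbol\xi_n$ satisfy (3.10) with a common constant and converge in law to $\boldsymbol\xi$, then $Z(\boldsymbol\xi_n)\to Z(\boldsymbol\xi)$ in law.*

For our smooth noises, $Z(\boldsymbol\xi)$ is the usual BPHZ model.

**Proposition 3.6.** *Part (d) of Theorem 2.4 holds both on $\mathbb V$ and on the torus. On the torus, the convergence in law holds jointly with $\xi$.*

*Proof.* Take $s_{\mathfrak l}=-\beta-\sigma/2$ for $\Xi^H$, $s_{\mathfrak l}=-\beta+2\bar\sigma$ for $\Xi^L$, and $s_{\mathfrak l}=-\kappa$ otherwise. These choices are allowed by (2.4). Lemma 3.4, the chain rule and the Gaussian Poincaré inequality give (3.10) for $\boldsymbol\xi^\varepsilon$, uniformly in $\varepsilon$. The Gaussian noise $\boldsymbol\xi^0$ satisfies it too. On $\mathbb V$, the convergence $Z^\varepsilon\to Z^0$ now follows from Lemma 2.2, (3.9) and Theorem 3.5.

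To pass to the torus we use a second mollification. Duplicate every noise symbol; this preserves the conclusions of Lemma 2.2. The noises $(\boldsymbol\xi^\varepsilon,\omega_{\bar\varepsilon}*\boldsymbol\xi^\varepsilon)$ satisfy (3.10) uniformly. Along any sequence $(\varepsilon,\bar\varepsilon)\to0$ they converge in law to $(\boldsymbol\xi^0,\boldsymbol\xi^0)$. The BPHZ model of this limit has identical restrictions to the two copies of our structure. By Theorem 3.5, on compact sets,
$$\|Z(\boldsymbol\xi^\varepsilon);Z(\omega_{\bar\varepsilon}*\boldsymbol\xi^\varepsilon)\|\to0\quad\text{in probability as }(\varepsilon,\bar\varepsilon)\to0,\tag{3.11}$$
and the norms of both models are tight. The same argument shows that $Z(\omega_{\bar\varepsilon}*\boldsymbol\xi^0)$ is Cauchy in probability.

Trees have at most $34$ vertices, and $K$ is supported in a ball of radius $r_0$. Restricted to a ball of radius $r_0$, these models therefore depend only on the white noise in the concentric ball of radius $1/4$. There the periodic and non-periodic white noises have the same law. For the same reason, the BPHZ characters agree.

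By a partition of unity, the distance between two models on a compact set is controlled by their distances and norms on finitely many small balls. Hence (3.11) and the Cauchy property hold on the torus as well. The latter defines $Z^0$ there.

Finally, fix $\bar\varepsilon$. By (3.9) and Lemma 3.4, $\omega_{\bar\varepsilon}*\boldsymbol\xi^\varepsilon\to\omega_{\bar\varepsilon}*\boldsymbol\xi^0$ in law in $C^\infty_{\mathrm{loc}}$, jointly with $\xi$ and with all moments bounded. So the BPHZ characters converge, and the smooth BPHZ models converge in law. Letting $\bar\varepsilon\to0$ and using (3.11) finishes the proof. ∎

The bounds on the models also control the size of the renormalisation constants.

**Lemma 3.7.** *If $|\tau|<0$, then $|\ell(\tau)|\lesssim\varepsilon^{|\tau|}$.*

*Proof.* The character $\ell$ is deterministic, so it suffices to work with one realisation. By Lemma 3.3 and Proposition 3.6, there is a constant $C$ such that, for each small $\varepsilon$, some realisation has model norm at most $C$ and $|\xi_{\mathfrak l}|\le C\varepsilon^{|\Xi_{\mathfrak l}|}$ on the unit ball. Fix such a realisation.

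We use the recursive description of renormalised models from [Bru]:
$$\Pi_0\tau=\sum_{\bar\tau}c(\bar\tau,\tau)\,\ell(\bar\tau)\,\Pi_0^\times(\tau/\bar\tau).\tag{3.12}$$
The sum runs over the empty tree, for which $\ell=1$, and over the decorated negative subtrees containing the root. The coefficients are combinatorial, with $c(\tau,\tau)=1$, and $|\bar\tau|+|\tau/\bar\tau|=|\tau|$. The map $\Pi_0^\times$ is multiplicative and agrees with $\Pi_0$ on noises and polynomials. On planted trees,
$$\Pi_0^\times\big(\partial^a\mathcal I(\tau')\big)(z)=\partial^aK*\Pi_0\tau'(z)-\sum_{|a'|<|\tau'|+2-|a|}\frac{z^{a'}}{a'!}\,\partial^{a+a'}K*\Pi_0\tau'(0).\tag{3.13}$$

We show that for every negative tree and every fixed $C'$,
$$|\ell(\tau)|+\sup_{|z|\le C'\varepsilon}|\Pi_0\tau(z)|\lesssim\varepsilon^{|\tau|}.$$
The induction is on the number of edges, including noises, and then on the polynomial degree.

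Every branch $\tau'$ of $\tau$ is negative by (2.5). We first claim that (3.13) is $O(\varepsilon^\nu)$ for $|z|\le C'\varepsilon$ and $|a|\le1$, where $\nu=|\tau'|+2-|a|\notin\mathbb Z$. Write $K=\sum_nK_n$ dyadically.

- For $2^{-n}\le\varepsilon$, use the pointwise induction hypothesis for $\tau'$. Each term is $O(\varepsilon^{|a'|+|\tau'|}2^{-n(2-|a|-|a'|)})$ with $|a|+|a'|\le1$. These sum to $O(\varepsilon^\nu)$.
- For $2^{-n}>\varepsilon$, use the model bound. If $\nu<0$, it gives $O(2^{-n\nu})$. If $\nu>0$, it gives $O((2^n\varepsilon)^{\lceil\nu\rceil}2^{-n\nu})$ by Taylor's theorem. Again the sum is $O(\varepsilon^\nu)$.

This proves the claim. By (3.12) and the induction hypothesis, $\Pi_0\tau=\ell(\tau)+O(\varepsilon^{|\tau|})$ on $\{|z|\le C'\varepsilon\}$. Test this against $\omega_\varepsilon$. The model bound gives $|\ell(\tau)|\lesssim\varepsilon^{|\tau|}$, and the pointwise bound on $\Pi_0\tau$ follows. ∎

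### 3.5 Concluding the proof

*Proof of Theorem 2.4.* Parts (a) and (b) are in Lemma 3.3, and part (d) is Proposition 3.6. The bound in (c) is Lemma 3.7. It remains to prove the two vanishing statements.

The map $\xi\mapsto-\xi$ preserves the law of $\xi$. It changes the sign of the odd noises and fixes the others. Since $\ell(\tau)$ is multilinear in the noises, it vanishes when $\tau$ has an odd number of odd noises.

Replacing $\xi$ by $O$ times its reflection in $x$ also preserves its law. This reflects every component of $\boldsymbol\xi^\varepsilon$, because $\chi$, $G$ and $\omega$ are even in $x$ and $\Psi$ is odd. As $K$ is even in $x$, the reflection multiplies $\ell(\tau)$ by $-1$ for each differentiated edge and each spatial polynomial factor. If $j(\tau)=1$, their total number is odd, so $\ell(\tau)=0$. ∎

## Appendix A The counterterms in two dimensions

Consider case (I) with $d=2$, $q=m=1$ and $B=0$. Then $\mathcal E$ consists of $g'g$, $(g')^3g$, $g''g'g^2$ and $g'''g^3$. The first three are the counterterms of [GH].

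**Proposition A.1.** *In this setting, Theorem 1.2 holds without the counterterm $g'''g^3$.*

*Proof.* It suffices to show that its coefficient in $\mathcal C_4$ tends to $0$, since the term can then be moved into $R$. Put $U=K*\zeta^L$ and $P=\zeta^HY$, and set
$$c=\mathbb E\zeta^HY,\quad c'=\mathbb E\zeta^HU=\mathbb E\nabla Y\cdot\nabla U,\quad c''=\mathbb E\zeta^LU,\quad\mu=\mathbb EY^2,\quad\mu'=\mathbb EYU.$$

Removing the truncations costs $O(\varepsilon^N)$. The coefficient is then a sum of products of two covariances, each of which is $O(\varepsilon^{-1-4\delta})$.

We have $\mathcal LK-\delta_0\in C_c^\infty$. By (3.2) and (3.3), replacing $K*\zeta^H$ by $Y$, or $\mathbb E\zeta^LY$ by $c'$, therefore changes a covariance by $O(\varepsilon^{3/2-2\delta})$. Also $\mathbb E|\nabla U|^2=c''+o(1)$, and this error is only multiplied by $\mu'=o(1)$. We make these replacements, at a total cost of $o(1)$.

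Write $\equiv$ for equality modulo terms with at least two differentiated factors $g$. Modulo such terms, only trees whose non-root vertices are leaves $\Xi^L$ or $\Xi^H$ contribute. With $g$ and its derivatives evaluated at $v$ unless indicated,
$$J^{-1}g(\Phi)\equiv g(\Phi)-ygg',\quad F_P\equiv g'g+\tfrac12g''g^2y+\tfrac16g'''g^3y^2+\dots,\quad\mathcal Q\equiv yg''|\nabla v|^2+2g'\nabla v\cdot\nabla y.$$
The trees with two Gaussian noises give $-\Lambda_2\equiv(c'+c'')g\,g'(\Phi)+c'gg'$. By (2.10), $W_2\equiv cF_P+c'gg'-(c+c')g\,g'(\Phi)$. Hence
$$W_2^{(1)}\equiv-(\tfrac c2+c')\,g''g^2,\qquad W_2^{(2)}\equiv-(\tfrac c3+\tfrac{c'}2)\,g'''g^3.$$

The contributing trees with four Gaussian noises have $\ell=0$, by Wick's formula and reflection symmetry. There remain three contributions to the coefficient of $g'''g^3$ in $\mathcal C_4=-\Lambda_4^{(0)}+\mu_2W_2^{(2)}$.

- The trees $\Xi_P\mathcal I(\Xi)\mathcal I(\Xi')$ give $\mathbb E\big[(P-c)(\frac12U^2+\frac12UY+\frac16Y^2)\big]=c'\mu'+\frac12(c'\mu+c\mu')+\frac13c\mu$.
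- The tree $\Xi_1\mathcal I(\Xi^L)$ gives $-(\frac c2+c')\mu'$.
- The term $\mu_2W_2^{(2)}$ gives $-(\frac c3+\frac{c'}2)\mu$.

Their sum is zero. ∎
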